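\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\y}{\mathbf{y}}

\begin{document}

\title{The Typical Number of Solutions of the Erd\H os--Straus--Schinzel Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R(n;m)$ be the number of representations of $m/n$ as a sum of three unit fractions. We prove that $R(p;4)\gg(\log p)^3$ for almost all primes $p$. The exponent $3$, which replaces $0.549$, is best possible, so that $\log R(p;4)$ has normal order $3\log\log p$. Our estimate is uniform in $m$, and shows that for almost all $p$ the least $m$ with $R(p;m)=0$ is $(\log p)^{3+o(1)}$. For fixed $m$ we also prove that $R(n;m)\ge(\log n)^{3+\log 7-o(1)}$ for almost all integers $n$, and that $\sum_{n\le N}R(n;m)\gg N(\log N)^9$.
\end{abstract}

\maketitle

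\section{Introduction}\label{s1}
\noindent Let $R(n;m)$ denote the number of ordered triples of positive integers satisfying
\begin{equation}\label{e1}
\frac mn=\frac1{x_1}+\frac1{x_2}+\frac1{x_3}.
\end{equation}
Erd\H os and Straus conjectured that $R(n;4)>0$ for $n\ge2$, and Schinzel that $R(n;m)>0$ whenever $n$ is large in terms of $m$. We are concerned with the usual size of $R(n;m)$. With two unit fractions in place of three, this was found by Huang and Vaughan \cite{HV2}: it is $(\log n)^{\log3+o(1)}$. With three, Elsholtz and Tao \cite[Theorem 1.1]{ET} showed that
\begin{equation}\label{e2}
N(\log N)^2\ll\sum_{p\le N}R(p;4)\ll N(\log N)^2\log\log N.
\end{equation}
This suggests that a typical prime has about $(\log p)^3$ solutions, but their lower bound for almost all primes \cite[Theorem 1.8]{ET} is only $(\log p)^{0.549}$. We obtain the exponent $3$ from the following estimate, in which, as throughout, $\ell$ denotes a prime.

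\begin{thm}\label{t1}
Let $j\in\mathbb N$ and $\delta=1000^{-j}$. There are positive numbers $c_j$ and $P_j$ with the following property. Suppose that $P\ge P_j$ and $Y\ge P^2$, that $m\in\mathbb N$, and that $s$ is squarefree with $(s,2m)=1$ and $ms\le P^\delta$. Put
$$\lambda=\frac{(\log P)^3}{m}\prod_{\ell\mid s}7\Big(1-\frac2\ell\Big)^3.$$
Then the number of $t\le Y$ which have no prime factor $\le P$ and satisfy $R(st;m)<c_j\lambda$ is
$$\ll_j\lambda^{-j}\,\frac Y{\log P}.$$
\end{thm}

The case $s=1$, together with \eqref{e2}, determines the normal order over the primes.

\begin{thm}\label{t2}
For each $j\in\mathbb N$ there is $c_j'>0$ such that, uniformly for $m\ge1$ and $N\ge3$,
$$\mathrm{card}\Big\{p\le N: R(p;m)<c_j'\frac{(\log N)^3}{m}\Big\}\ll_j\pi(N)\Big(\frac m{(\log N)^3}\Big)^j.$$
In particular, almost all primes satisfy
$$(\log p)^3\ll R(p;4)\le(\log p)^3(\log\log p)^2,$$
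and $\log R(p;4)$ has normal order $3\log\log p$.
\end{thm}

Pomerance and Weingartner \cite{PW} proved that, for large $m$, equation \eqref{e1} is insoluble for most primes near $\exp(m^{1/3-\varepsilon})$ and soluble for most primes beyond $\exp(m^{1/2+\varepsilon})$. They predicted that solubility already prevails beyond $\exp(m^{1/3+\varepsilon})$. Theorem \ref{t2} confirms this, and it lets us treat all small numerators at once. Let $M(n)$ be the least $m$ with $R(n;m)=0$.

\begin{thm}\label{t3}
Let $\varepsilon>0$. Then almost all primes satisfy
$$(\log p)^{3-\varepsilon}<M(p)<(\log p)^3(\log\log p)^3.$$
\end{thm}

For fixed $m$, much stronger bounds are known for the number of $n\le N$ with no solution at all. Vaughan \cite{V} obtained $N\exp(-c(\log N)^{2/3})$, and the exponent $2/3$ has recently been raised to $5/7-o(1)$ by Dahan \cite{D}, for $m=4$, and to $3/4$ by Trybushnyi \cite{T}. A bound of the last kind, made sufficiently uniform in $m$, would give another proof of Theorem \ref{t3}. Our main interest is in the number of solutions.

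Composite denominators have many more solutions than primes. Elsholtz and Planitzer \cite[Theorem 3]{EP} showed that almost all $n$ satisfy $R(n;m)\ge(\log n)^{\log3+o(1)}$, and that $\log3$ may be replaced by $\log6=1.791\ldots$ when $m=4$. We reach $3+\log7=4.945\ldots$ for every $m$.

\begin{thm}\label{t4}
\textup{(i)} Let $m$ be fixed and let $\xi(n)\to\infty$. Then almost all $n$ satisfy
$$R(n;m)\ge\frac{7^{\omega(n)}(\log n)^3}{\xi(n)},$$
and hence $R(n;m)\ge(\log n)^{3+\log7-o(1)}$.

\textup{(ii)} Let $\varepsilon>0$. Then almost all $n$ satisfy $M(n)>(\log n)^{3+\log7-\varepsilon}$.
\end{thm}

Heath-Brown observed that $\sum_{n\le N}R(n;4)\gg N(\log N)^6$, and Elsholtz and Tao \cite[Remarks 1.3 and 2.10]{ET} raised the question of a matching upper bound. There is none.

\begin{thm}\label{t5}
For fixed $m$ and large $N$,
$$\sum_{\substack{n\le N\\(n,m)=1}}R(n;m)\gg_m N(\log N)^9.$$
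\end{thm}

The solutions that we count come from known identities. For $s=1$ they are the Type II solutions of \cite{V} and \cite{ET}, taken with composite moduli as in \cite{D}. For general $s$ they come from Heath-Brown's parametrisation of Cayley's cubic surface \cite{H-B}; see also the patterns of \cite{EP}. We expand the resulting congruences in Dirichlet characters and estimate the mean square of the non-principal part, a technique used with a fixed modulus in \cite{HV2}. Here the moduli vary, and the point is to show that the variance is essentially no larger than the mean. The large sieve then carries this over to the integers $t$.

\section{Proof of Theorem \ref{t1}}\label{s2}
\noindent Let $Z$ be large, suppose that $ms\le Z$, and put
$$U=Z^{20},\qquad Q=Z^{200},\qquad\kappa=\prod_{\ell\mid s}\Big(1-\frac2\ell\Big).$$
Fix a reduced residue class $a$ modulo $s$. Up to the end of Lemma \ref{l9} all implied constants are absolute. We write $\tau$ for the divisor function and use the bound $\tau(n)\ll_\varepsilon n^\varepsilon$ freely.

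A \emph{pattern} is a vector $\y=(y_1,y_2,y_3,z_1,z_2,z_3)$ of positive integers whose product divides $s$. Its entries are pairwise coprime, and there are $7^{\omega(s)}\le s^2\le Z^2$ patterns. Let $\mathcal T$ be the set of $\theta=(\y,v,u,q)$ such that, with
$$\alpha=y_1z_2u,\qquad\beta=y_2z_1v,\qquad\gamma=y_3z_1z_2,$$
we have
\begin{align}
&1\le v\le Z,&&(v,s)=1,\label{e3}\\
&U<u\le U^2,&&(u,sv)=1,\quad(a\alpha+\beta,s)=1,\label{e4}\\
&Q<q\le Q^2,&&(q,s)=1,\quad z_3q+\gamma\equiv0\pmod{muv}.\label{e5}
\end{align}
These conditions imply that $(\alpha,\beta)=1$ and $(q,msuv)=1$. Hence the congruence $\alpha\rho+\beta\equiv0\pmod q$ defines a reduced class $\rho=\rho_\theta$ modulo $q$. There are at most $Z^{43}$ triples $(\y,v,u)$, and so $|\mathcal T|\le Z^{443}$.

\begin{lem}\label{l6}
If $t\ge1$ and $t\equiv a\pmod s$, then $R(st;m)$ is at least the number of $\theta\in\mathcal T$ with $t\equiv\rho_\theta\pmod q$.
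\end{lem}

\begin{proof}
For such a $\theta$ the numbers
$$w=\frac{t\alpha+\beta}q,\qquad d=\frac{z_3q+\gamma}{muv}$$
are positive integers, and $(w,s)=1$ by \eqref{e4}. The numbers $n_1=ty_1z_2z_3$, $n_2=y_2z_1z_3$ and $n_3=\gamma$ divide $n=st$, and
$$n_1u+n_2v+n_3w=z_3qw+\gamma w=mduvw.$$
Therefore
$$x_1=\frac n{n_1}dvw,\qquad x_2=\frac n{n_2}duw,\qquad x_3=\frac n{n_3}duv$$
is a solution of \eqref{e1}.

We can recover $\theta$ from this solution. The ratio $x_2/x_1=t\alpha/\beta$ determines $\alpha$ and $\beta$. On separating the primes that divide $s$ from the others, we find $u$, $v$, $y_1z_2$ and $y_2z_1$. In the same way $x_2/x_3=y_3z_2w/(y_2z_3v)$ determines $w$, $y_3z_2$ and $y_2z_3$. Now $z_2=(y_1z_2,y_3z_2)$ and $y_2=(y_2z_1,y_2z_3)$, and the rest of $\y$ follows. Finally $q=(t\alpha+\beta)/w$.
\end{proof}

Let $K$ be a common multiple of all the moduli that occur, and let $\E$ denote the average over $(\mathbb Z/K\mathbb Z)^*$. The letters $\chi$ and $\psi$ stand for primitive characters, including the trivial character $1$. We write $r(\chi)$ for the conductor, and $\chi\psi$ for the primitive character inducing the product. A function $F$ on $(\mathbb Z/K\mathbb Z)^*$ has an expansion $F=\sum_\chi\widehat F(\chi)\chi$. Its \emph{level} is the largest conductor occurring in the expansion, and its \emph{norm} is $\|F\|=\sum_\chi|\widehat F(\chi)|$. Both are submultiplicative, and $|F|\le\|F\|$ pointwise.

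Let $I_\theta$ be $\phi(q)/q$ times the indicator function of the class $\rho_\theta$ modulo $q$, so that
$$I_\theta=\frac1q\sum_{r(\chi)\mid q}\bar\chi(\rho_\theta)\chi,$$
and put
$$X=\sum_{\theta\in\mathcal T}I_\theta,\qquad\nu=\E X=\sum_{\theta\in\mathcal T}\frac1q.$$
Then $X$ has level at most $Z^{400}$ and norm at most $Z^{443}$. By Lemma \ref{l6},
\begin{equation}\label{e6}
R(st;m)\ge X(t)\qquad\text{when }(t,K)=1\text{ and }t\equiv a\pmod s.
\end{equation}

\begin{lem}\label{l7}
We have
$$7^{\omega(s)}\kappa^3\frac{(\log Z)^3}m\ll\nu\ll Z^3,$$
and $\widehat X(\chi)\ll Z^{-15}$ for every $\chi\ne1$.
\end{lem}

\begin{proof}
For $V\ge1$, the sum of $1/n$ over those $n\in(V,V^2]$ in a given class modulo $k$ is $k^{-1}\log V+O(1/V)$. Thus, for fixed $\y,v,u$ and $(r,msuv)=1$,
\begin{equation}\label{e7}
\sum_{\substack{q\text{ as in }\eqref{e5}\\r\mid q}}\frac1q=\frac{\phi(s)}s\,\frac{\log Q}{rmuv}+O\Big(\frac ZQ\Big).
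\end{equation}
When $(r,msuv)>1$ the sum is empty. We also note that
\begin{equation}\label{e8}
\sum_{\y,v,u}\frac1{uv}\ll Z^2(\log Z)^2.
\end{equation}
The upper bound for $\nu$ follows at once.

For fixed $\y$ and $v$, the coprimality conditions in \eqref{e4} confine $u$ to a union of classes modulo $sv$. At most two classes are excluded modulo each $\ell\mid s$, so at least $\kappa s\phi(v)$ classes remain. Hence $\sum_u1/u\gg\kappa\phi(v)v^{-1}\log U$. Moreover
$$\sum_{\substack{v\le Z\\(v,s)=1}}\frac{\phi(v)}{v^2}\ge\prod_{\ell\mid s}\Big(1+\frac1\ell\Big)^{-1}\sum_{v\le Z}\frac{\phi(v)}{v^2}\gg\kappa\log Z.$$
When $r=1$ the main term dominates in \eqref{e7}, and $\phi(s)/s\ge\kappa$. This gives the lower bound for $\nu$.

Now suppose that $r=r(\chi)>1$. Then $\widehat X(\chi)$ is the sum of $\chi(\alpha)\bar\chi(-\beta)/q$ over those $\theta$ with $r\mid q$. It vanishes unless $(r,ms)=1$, and in that case \eqref{e7} gives
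$$\widehat X(\chi)=\frac{\phi(s)\log Q}{srm}\sum_{\y,v}\frac{\chi(y_1z_2)\bar\chi(-\beta)}v\sum_u\frac{\chi(u)}u+O\Big(\frac{Z^{44}}Q\Big).$$
Only $v$ coprime to $r$ contribute. For these, $\chi$ sums to zero over any $r$ consecutive members of a class modulo $sv$. By partial summation each class contributes $O(r/U)$ to the sum over $u$, and there are at most $Z^2$ classes. Hence $\widehat X(\chi)\ll Z^4(\log Z)^2/U+Z^{44}/Q\ll Z^{-15}$.
\end{proof}

The next lemma is the mean square estimate. The weight $F$ will allow us to iterate it.

\begin{lem}\label{l8}
Suppose that $F\ge0$ has level and norm at most $Z$. Then
$$\E\big(F(X-\nu)^2\big)\le\nu\,\E F+O(1/Z).$$
\end{lem}

\begin{proof}
Let $D=Z^{10}$. Let $I_\theta^+$ and $X^+$ be the parts of the expansions of $I_\theta$ and $X$ with $r(\chi)>D$, and put $X^-=X-\nu-X^+$. All these functions are real. By Lemma \ref{l7}, $\|X^-\|\ll D^2Z^{-15}=Z^5$, and every coefficient of $X-\nu$ is $O(Z^{-15})$. Hence $\E(FX^-(X-\nu))\ll Z^{-9}$. Also $\E(FX^+)=0$, because $F$ has level less than $D$. Therefore
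\begin{equation}\label{e9}
\E\big(F(X-\nu)^2\big)=\sum_{\theta,\theta'\in\mathcal T}\E(FI_\theta^+I_{\theta'})+O(Z^{-9}).
\end{equation}
We have $|I_\theta-I_\theta^+|\le D^2/Q$ and $0\le I_\theta\le1$. So the terms with $\theta=\theta'$ contribute at most
\begin{equation}\label{e10}
\E(FX)+ZD^2\nu/Q=\nu\,\E F+O(Z^{-14}),
\end{equation}
again by Lemma \ref{l7}.

For $\theta\ne\theta'$ we mark the quantities belonging to $\theta'$ with a dash, and write $\Delta=\alpha\beta'-\alpha'\beta$. Let $\psi$ have conductor $k\le Z$. By orthogonality,
$$\E(\psi I_\theta^+I_{\theta'})=\frac1{qq'}\sum_\chi\bar\chi(\rho)\,(\chi\psi)(\rho'),$$
where $\chi$ is subject to $r(\chi)\mid q$, $r(\chi)>D$ and $r(\chi\psi)\mid q'$. Let $r$ be the product of those prime powers exactly dividing $r(\chi)$ which do not divide $k$. Then $\chi=\chi_1\chi_2$, where $r(\chi_2)=r$, and $r(\chi_1)$ divides $k$ and is coprime to $r$. The conductor of $\chi\psi$ is a multiple of $r$ and depends only on $\psi$, $\chi_1$ and $r$. Consequently $r\mid(q,q')$ and $r>D/Z$, and once $\chi_1$ and $r$ are given, $\chi_2$ runs over all primitive characters modulo $r$. The summand is $\chi_2(x)$, where $x\equiv\rho'\rho^{-1}\pmod r$, times a factor of modulus $1$ independent of $\chi_2$. Now
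$$\Big|\sum_{r(\chi_2)=r}\chi_2(x)\Big|=\Big|\sum_{e\mid(r,x-1)}\phi(e)\mu(r/e)\Big|\le(r,x-1)=(r,\Delta),$$
and there are at most $Z$ choices of $\chi_1$. Since $\|F\|\le Z$, the terms of \eqref{e9} with $\theta\ne\theta'$ contribute at most $Z^2T$ in absolute value, where
$$T=\sum_{\theta\ne\theta'}\frac1{qq'}\sum_{\substack{r\mid(q,q')\\r>Z^9}}(r,\Delta).$$
It remains to show that $T\ll Z^{-3}$.

First consider the pairs with $\Delta\ne0$. Here $|\Delta|\le Z^{43}$, so that for $V\ge1$
\begin{equation}\label{e11}
\sum_{r>V}\frac{(r,\Delta)}{r^2}\le\sum_{e\mid\Delta}e\sum_{\substack{r>V\\e\mid r}}\frac1{r^2}\ll\frac{\tau(|\Delta|)}V\ll\frac ZV.
\end{equation}
Fix the two triples $(\y,v,u)$ and $(\y',v',u')$, which determine $\Delta$, and sum over $q$ and $q'$ for given $r$. When $r\le Z^{100}$, the sum in \eqref{e7} is $O((\log Z)/(ruv))$. By \eqref{e8} and \eqref{e11}, these $r$ contribute
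$$\ll Z^4(\log Z)^6Z^{-8}\ll Z^{-3}$$
to $T$. When $r>Z^{100}$, we use the trivial bound $O((\log Z)/r)$ for the sum in \eqref{e7}. These $r$ contribute $\ll Z^{86}(\log Z)^2Z^{-99}\ll Z^{-3}$.

Now consider the pairs with $\Delta=0$. Then $\alpha=\alpha'$ and $\beta=\beta'$, and so
\begin{equation}\label{e12}
u=u',\qquad v=v',\qquad y_1z_2=y_1'z_2',\qquad y_2z_1=y_2'z_1'.
\end{equation}
Write $g=(q,q')$, $q=gh$ and $q'=gh'$. By symmetry we may suppose that $h'\ge h$. The pair contributes at most $g\tau(g)/(qq')\le\tau(q)/(qh')$ to $T$. Eliminating $g$ between the two congruences \eqref{e5}, we obtain
\begin{equation}\label{e13}
z_3\gamma'h\equiv z_3'\gamma h'\pmod u.
\end{equation}
Suppose that the two sides are equal. As $h$ and $h'$ are coprime to each other and to $s$, this forces $h=h'=1$ and $\gamma/z_3=\gamma'/z_3'$. Both fractions are in lowest terms, so $\gamma=\gamma'$ and $z_3=z_3'$. Since $z_1=(y_2z_1,\gamma)$ and $z_2=(y_1z_2,\gamma)$, it follows from \eqref{e12} that $\theta=\theta'$, which is excluded.

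The two sides of \eqref{e13} therefore differ by more than $U$, whence $h'>U/s^2\ge Z^{18}$. Given $\theta$, $g$ and $\y'$, the number $h'$ determines $\theta'$, and by \eqref{e13} it lies in a single class modulo $u$. Thus $\sum1/h'\ll Z^{-18}+(\log Q)/U\ll Z^{-18}$. The pairs with $\Delta=0$ accordingly contribute
$$\ll Z^2Z^{-18}\sum_{\theta\in\mathcal T}\frac{\tau(q)^2}q\ll Z^{-15}\nu\ll Z^{-12}.$$
Hence $T\ll Z^{-3}$, and the lemma follows from \eqref{e9} and \eqref{e10}.
\end{proof}

To pass from $\E$ to a sum over integers we use the large sieve. Call $t$ \emph{rough} if it has no prime factor $\le P$.

\begin{lem}\label{l9}
Suppose that $P\ge4$ and $Y\ge P^2$, that $K$ has no prime factor exceeding $P$, and that $G$ has level at most $P^{1/2}$. Then
$$\sum_{\substack{t\le Y\\t\ \mathrm{rough}}}|G(t)|^2\ll\frac Y{\log P}\,\E|G|^2.$$
\end{lem}

\begin{proof}
The Bombieri--Davenport inequality \cite[Th\'eor\`eme 8]{B} states that, for complex numbers $b_t$ supported on the rough $t\le Y$,
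$$\sum_{r(\chi)\le P}\log\frac P{r(\chi)}\,\Big|\sum_tb_t\chi(t)\Big|^2\ll(Y+P^2)\sum_t|b_t|^2.$$
Keep only the terms with $r(\chi)\le P^{1/2}$, for which the logarithm is at least $\frac12\log P$. The lemma is the dual of the resulting inequality, since $\E|G|^2=\sum_\chi|\widehat G(\chi)|^2$.
\end{proof}

We now prove the theorem, allowing implied constants to depend on $j$. If $\lambda<1$, it follows from Lemma \ref{l9} with $G=1$, so suppose that $\lambda\ge1$. Put $Z_1=P^\delta$ and $Z_{i+1}=Z_i^{1000}$, so that $Z_{j+1}=P$. For $1\le i\le j$ and each reduced class $a$ modulo $s$, let $X_{i,a}$ and $\nu_{i,a}$ be the function $X$ and its mean for $Z=Z_i$. Take $K$ to be the least common multiple of $s$ and all the moduli $q$ involved. It has no prime factor exceeding $P$. By Lemma \ref{l7} there is $c_j>0$ such that
$$\nu_{i,a}\ge2c_j\lambda\qquad\text{for all }i\text{ and }a.$$
Define
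$$G_{0,a}=1,\qquad G_{i,a}=G_{i-1,a}\Big(1-\frac{X_{i,a}}{\nu_{i,a}}\Big).$$
Then $G_{i,a}$ has level at most $Z_i^{401}$ and norm $O(Z_i^{444})$. For large $P$, therefore, $G_{i-1,a}^2$ has level and norm at most $Z_i$, and Lemma \ref{l8} gives
$$\E G_{i,a}^2\ll\lambda^{-1}\E G_{i-1,a}^2+Z_1^{-1}.$$
Since $7^{\omega(s)}\ll_\varepsilon s^\varepsilon$ and $s\le Z_1$, we have $\lambda^j\ll Z_1$. By induction, $\E G_{j,a}^2\ll\lambda^{-j}$.

Let $G(t)=G_{j,a}(t)$ when $t\equiv a\pmod s$. The level of $G$ is at most $sZ_j^{401}\le P^{1/2}$. All the moduli $q$ are coprime to $s$, so the Chinese remainder theorem gives
$$\E G^2=\frac1{\phi(s)}\sum_a\E G_{j,a}^2\ll\lambda^{-j}.$$
Suppose that $t$ is rough, $t\equiv a\pmod s$ and $R(st;m)<c_j\lambda$. By \eqref{e6} we have $X_{i,a}(t)<\frac12\nu_{i,a}$ for every $i$, and so $G(t)\ge2^{-j}$. By Lemma \ref{l9}, the number of such $t\le Y$ is $O(\lambda^{-j}Y/\log P)$, as required.

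\section{Proof of Theorem \ref{t2}}\label{s3}
\noindent From now on we write $L=\log N$. The first assertion is trivial if $m\ge L^3$ or if $N$ is bounded in terms of $j$. Otherwise we apply Theorem \ref{t1} with $s=1$, $P=N^{1/2}$ and $Y=N$, so that $\lambda=L^3/(8m)$. Every prime exceeding $P$ is rough, and the remaining primes number $O_j(\pi(N)L^{-3j})$. This proves the first assertion with $c_j'=c_j/8$.

Taking $m=4$ and $j=1$, we see that $R(p;4)\gg(\log p)^3$ for almost all $p$. On the other hand, by \eqref{e2}, the number of primes $p\in(N^{1/2},N]$ with $R(p;4)>(\log p)^3(\log\log p)^2$ is $O(\pi(N)/\log L)$.

\section{Proof of Theorem \ref{t3}}\label{s4}
\noindent Take $j>3/\varepsilon$ in Theorem \ref{t2} and sum over $m\le L^{3-\varepsilon}$. The number of $p\le N$ with $M(p)\le L^{3-\varepsilon}$ is then
$$\ll_j\pi(N)L^{3-j\varepsilon}=o(\pi(N)).$$

For the upper bound we quote the estimate established by Pomerance and Weingartner in the proof of Theorem 3.1 of \cite{PW}: if $m$ is large and $m^{1/4}\le L<m$, then
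$$\mathrm{card}\{p\le N:R(p;m)>0\}\ll\frac{NL^2(\log m)^2}{\phi(m)}.$$
Choose $m=\lfloor L^3(\log L)^{5/2}\rfloor$. As $\phi(m)\gg m/\log\log m$, the right hand side is $o(\pi(N))$. So $M(p)\le m$ for almost all $p\le N$, and $m<(\log p)^3(\log\log p)^3$ when $p>N^{1/2}$ and $N$ is large.

\section{Proof of Theorem \ref{t4}}\label{s5}
\noindent Fix $j\in\mathbb N$ and $0<\eta<\frac14$, let $N$ be large, and put $P=N^\eta$ and $W=P^{\delta\eta}$. Write each $n\le N$ as $n=bt$, where $b$ is composed of primes $\le P$ and $t$ is rough. Let $s_0$ be the product of the distinct odd primes $\le W$ dividing $b$.

The mean values over $n\le N$ of $\log b$, $\log s_0$ and $\sum_{\ell\mid b}1/\ell$ are $O(\log P)$, $O(\log W)$ and $O(1)$ respectively. Hence all but $O(\eta N)$ of these $n$ satisfy
\begin{equation}\label{e14}
b\le N^{1/2},\qquad s_0\le P^{\delta/2},\qquad\sum_{\ell\mid b}\frac1\ell\le\frac1\eta,
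\end{equation}
where the implied constant is absolute. Given $m\le L^5$, put $s=s_0/(s_0,m)$ and define $\lambda$ as in Theorem \ref{t1}. Both $s$ and $\lambda$ depend only on $b$ and $m$. Since $n$ has at most $1/(\delta\eta^2)$ prime factors exceeding $W$, it follows from \eqref{e14} that
\begin{equation}\label{e15}
\lambda\gg_{j,\eta}7^{\omega(n)-\omega((n,m))}\frac{L^3}m.
\end{equation}

As $st\mid n$, we have $R(n;m)\ge R(st;m)$. For each $b$ satisfying \eqref{e14}, Theorem \ref{t1} applies with $Y=N/b$. Moreover $\sum_b1/b\le\prod_{\ell\le P}(1-1/\ell)^{-1}\ll\log P$. Summing over $b$, we find that for any $\Lambda\ge1$
\begin{equation}\label{e16}
\mathrm{card}\{n\le N:\eqref{e14}\text{ holds},\ \lambda\ge\Lambda,\ R(n;m)<c_j\lambda\}\ll_j\Lambda^{-j}N.
\end{equation}

For (i), take $j=1$ and $\Lambda=L$. When $m$ is fixed, \eqref{e15} gives $\lambda\ge\Lambda$ for large $N$. Thus
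$$R(n;m)\gg_{m,\eta}7^{\omega(n)}L^3$$
for all but $O(\eta N)+o(N)$ integers $n\le N$. Since $\xi(n)\to\infty$ and $\eta$ is arbitrary, the first inequality in (i) holds for almost all $n$. The second follows because $\omega(n)$ has normal order $\log\log n$.

For (ii), almost all $n\le N$ satisfy $7^{\omega(n)}\ge L^{\log7-\varepsilon/4}$. The number of primes $\ell\le L^5$ dividing $n$ has mean value $O(\log\log L)$. Hence almost all $n$ also satisfy $7^{\omega((n,m))}\le L^{\varepsilon/4}$ for every $m\le L^5$ simultaneously. For such $n$ obeying \eqref{e14}, and every $m\le L^{3+\log7-\varepsilon}<L^5$, the bound \eqref{e15} gives $\lambda\ge L^{\varepsilon/3}$ when $N$ is large. Take $\Lambda=L^{\varepsilon/3}$ and $j>15/\varepsilon$, and sum \eqref{e16} over $m$. The total is $o(N)$. So $M(n)>L^{3+\log7-\varepsilon}$ for all but $O(\eta N)+o(N)$ integers $n\le N$, and we let $\eta\to0$.

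\section{Proof of Theorem \ref{t5}}\label{s6}
\noindent Take $j=1$, $P=N^{1/4}$ and $S=N^{\delta/8}$, and allow implied constants to depend on $m$. For squarefree $s$ coprime to $2m$ put
$$f(s)=\prod_{\ell\mid s}7\Big(1-\frac2\ell\Big)^3.$$
We have $f(\ell)>1$ for $\ell\ge5$, so $f(s)\gg1$. For $s\le S$ we apply Theorem \ref{t1} with $Y=N/s$, where now $\lambda\gg f(s)L^3\gg L^3$. There are $\gg Y/L$ primes $t\in(P,Y]$, and only $O(Y/L^4)$ of them have $R(st;m)<c_1\lambda$. For large $N$ the products $st$ are distinct and coprime to $m$. Hence
\begin{equation}\label{e17}
\sum_{\substack{n\le N\\(n,m)=1}}R(n;m)\gg NL^2\sum_{s\le S}\frac{f(s)}s.
\end{equation}

Give the weight $f(s)/s$ to each squarefree $s$ composed of primes $\ell\le S^{1/20}$ with $\ell\nmid2m$. Since $f(\ell)=7+O(1/\ell)$, Mertens' theorem shows that the total weight is $\gg L^7$. The weighted mean of $\log s$ is at most
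$$7\sum_{\ell\le S^{1/20}}\frac{\log\ell}\ell\le\frac12\log S,$$
so at least half of the weight lies on $s\le S$. The sum over $s$ in \eqref{e17} is therefore $\gg L^7$, and the theorem follows.

\bigskip
The exponent $3$ in Theorems \ref{t2} and \ref{t3} is sharp, but we have not proved that the exponents in Theorems \ref{t4} and \ref{t5} are. We expect them to be. The factor $7^{\omega(n)}$ counts the ways in which each prime factor of $n$ can be assigned to a non-empty set of the three denominators, and the factor $(\log n)^3$ comes from the three free parameters $u$, $v$ and $q$. A matching upper bound in Theorem \ref{t5} would in particular establish $\sum_{n\le N}R(n;m)\ll N^{1+\varepsilon}$, a problem posed in \cite[\S5]{HV1} which to our knowledge is still open.

\end{document}
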